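# Polyregular Functions in Constant Depth: Continuity and Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic one-way transducer is known to compute a function of $\mathsf{AC}^0$ exactly when it is *continuous*, meaning that it preserves the regular languages of $\mathsf{AC}^0$ under inverse image.

We prove this for all polyregular functions, hence for two-way and pebble transducers, and also for $\mathsf{AC}^0[p]$ with $p$ prime. We then show that membership of a polyregular function in each of these classes is decidable. Both results come from one linear equation on the outputs. When it holds, it yields uniform circuits. When it fails, it yields a failure of continuity that is witnessed by very short words.

## 1 Introduction

Barrington, Compton, Straubing and Thérien [BCST92] showed that the syntactic morphism of a regular language tells whether the language is in $\mathsf{AC}^0$. A similar effective criterion exists for $\mathsf{AC}^0[p]$, where gates counting modulo a prime $p$ are allowed (see [Str94]). We ask the same question of finite-state *functions*. The circuit must now also find where each output letter goes, and this alone can be hard. The sorting function $w\mapsto a^{|w|_a}b^{|w|_b}$ is first-order definable, yet it computes majority.

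The closest earlier work is that of Cadilhac, Krebs, Ludwig and Paperman [CKLP15]. They proved that a subsequential function is in $\mathsf{AC}^0$ iff it is continuous for the regular languages of $\mathsf{AC}^0$, and that this is decidable. Cadilhac, Carton and Paperman [CCP20] decided continuity of rational functions for several varieties, by recasting it as the preservation of equations. For stronger machines, upper bounds are available. Regular functions are in $\mathsf{NC}^1$ [AM19], and first-order polyregular functions have $\mathsf{AC}^0$ circuits if blanks may be scattered through the output [Boj18]. To our knowledge, no characterization or decision procedure for $\mathsf{AC}^0$ was known beyond subsequential functions.

We treat all *polyregular* functions, that is, those defined by pebble transducers, for-programs, or MSO interpretations [Boj18, BKL19]. They include the rational and the regular functions. Two obstacles arise. First, there is no minimal machine to inspect, and a given machine can mislead. Print $w\#$ once for each $a$ of $w$, then once for each $b$. The second loop starts at a position that is hard to compute, but the function is $w\mapsto(w\#)^{|w|}$. Second, the linear algebra that handles integer-valued polyregular functions [CDL23] does not directly test identities between output words.

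Throughout, $p$ is either $1$ or a prime, and $\mathsf{AC}^0[1]=\mathsf{AC}^0$. We answer three questions.

- Does continuity still capture circuit complexity?

  **Theorem 1.1.** *For a polyregular function $f\colon A^*\to B^*$, the following are equivalent:*
  1. *$f$ is in uniform $\mathsf{AC}^0[p]$;*
  2. *$f$ is in nonuniform $\mathsf{AC}^0[p]$;*
  3. *for every regular $L$ in $\mathsf{AC}^0[p]$, the regular language $f^{-1}(L)$ is in $\mathsf{AC}^0[p]$;*
  4. *for every $L$ in $\mathrm{FO}[<,\mathrm{MOD}]$, the language $f^{-1}(L)$ is in $\mathsf{AC}^0[p]$.*

- What keeps a function out of the class?

  **Theorem 1.2.** *If a polyregular function $f$ is not in $\mathsf{AC}^0[p]$, then for some prime $r\neq p$, counting modulo $r$ is computed by $\mathsf{AC}^0$ circuits with oracle gates for $f$.*

- Can membership be tested?

  **Theorem 1.3.** *It is decidable, given $p$ and a polyregular function, whether the function is in $\mathsf{AC}^0[p]$.*

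Like [CCP20], we trade continuity for an equation, though ours is linear rather than profinite. Section 3 states it and builds circuits from it. Section 4 turns a failure on words of length $\ell$ into a reduction from modular counting that uses words of length polylogarithmic in $\ell$. There we repeatedly select an irregular window of the output and hash it modulo a small prime, a device akin to Robson's for separating words [Rob89]. Section 5 deduces the three theorems. In particular, a shortest failure cannot be long, since the circuits for shorter inputs would otherwise violate the Razborov–Smolensky bound.

## 2 Preliminaries

We write $1$ for the empty word and $w(i,j]$ for the factor of $w$ on positions $i+1,\dots,j$. For a set $U$ of words, $U^{\le K}$ is the set of products of at most $K$ of them. Maps from $A^*$ to an abelian group are extended linearly to the monoid ring $\mathbb Z[A^*]$. A *modulus* is an integer $N\ge2$ prime to $p$.

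**Circuits.** A circuit computes $f$ on $w$ if it outputs $f(w)$ followed by blanks. Partial functions are completed with a fresh output letter. *Uniform* means definable in first-order logic with $+$, $\times$ and quantifiers modulo $p$ [BIS90]. The logic $\mathrm{FO}[<,\mathrm{MOD}]$ has the order and the predicates $i\equiv r \pmod N$. Its languages are regular and in $\mathsf{AC}^0$. We use two classical results.

**Fact 2.1** ([STT95, Str94]). *If every subgroup of a finite semigroup has order a power of $p$, then its word problem is effectively in uniform $\mathsf{AC}^0[p]$.*

**Fact 2.2** ([Raz87, Smo87]). *For every prime $p'$ and depth $h$ there is a computable $\eta>0$ with the following property. Let $r\ne p'$ be a prime. If a circuit of depth $h$ and size $s\ge2$, with Boolean and $\mathrm{MOD}_{p'}$ gates, outputs the $r$ indicators of the weight modulo $r$ of its $k$ inputs, then $(\log s)^h\ge\eta\sqrt k$.*

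We need $\eta$ to be independent of $r$, and the usual proof gives this. All outputs agree with polynomials of degree $D_0=O(\log s)^h$ over $\mathbb F_{p'}$ on a common $7/8$ of the inputs. So does $\zeta^{\text{weight}}$, for $\zeta$ a primitive $r$-th root of unity in an extension field. Every function on that set of inputs then has degree at most $k/2+D_0$, which forces $D_0=\Omega(\sqrt k)$.

**Polyregular functions.** A *presentation* consists of an integer $d\ge1$, a direction for each of $d$ nested loops, a morphism $\beta\colon A^*\to M$ onto a finite monoid, and an output table. On input $w$, the loops list all $d$-tuples $\xi$ of positions in lexicographic order, each coordinate following its own direction. Each tuple produces one letter or nothing. The table determines this from the order type of $\xi$, the letters under its coordinates, and the $\beta$-values of the factors into which the coordinates cut $w$.

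Every polyregular function effectively has a presentation, up to finitely many inputs. This is the prenex form of for-programs [Boj18]: dummy loops encode the current line, and the reachable configurations are MSO-definable. Finitely many inputs affect none of our statements, so we fix $f$ given by a presentation. Note that $|f(w)|\le|w|^d$. *Constants* and *bounded* quantities are always computable from the presentation and $p$.

**The counting ring.** We use a variant of subword counting [Thé83]. Let $R$ be the free $\mathbb Z$-module on the sequences $(m_0,a_1,m_1,\dots,a_j,m_j)$ with $j\le d$, $m_i\in M$ and $a_i\in A$. To multiply two sequences, concatenate them and multiply the two adjacent elements of $M$. The result is $0$ if it has more than $d$ letters. The sequences with $j\ge1$ span an ideal $J$, with $J^{d+1}=0$ and $R/J=\mathbb Z[M]$. Subgroups of $R$ are subgroups of its multiplicative monoid, with any idempotent as identity.

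Define a morphism $\pi\colon A^*\to R$ by $\pi(a)=(\beta(a))+(1,a,1)$, and let $\pi_N$ be its reduction modulo $N$. The coefficients of $\pi(w)$ count the factorizations $w=w_0a_1w_1\cdots a_jw_j$ with prescribed letters and $\beta$-values. In particular, $\pi_N(w)$ determines $\beta(w)$.

**Fact 2.3.** *Fix words $t_0,\dots,t_r$ and a tuple $\xi$ of positions inside them. In $w=t_0g_1t_1\cdots g_rt_r$, what $\xi$ produces depends only on the $\beta(g_i)$. If it produces a letter, the position of this letter in $f(w)$ is a $\mathbb Z$-multilinear function of the $\pi(g_i)$.*

*Proof.* The position is the number of producing tuples $\xi'\le\xi$. Split this count according to where the coordinates of $\xi'$ fall and, within each $g_i$, according to their order type, their letters and the $\beta$-values of the pieces. Each part is a product of one coefficient from each $\pi(g_i)$. ∎

**Telescoping.** The *ideal* $I$ of a congruence is spanned by the differences of equivalent words. Let $\mathrm{nf}$ choose representatives, with $\mathrm{nf}(1)=1$. For $w=a_1\cdots a_n$ and $\bar\imath=(i_1,\dots,i_r)$ with $0=i_0<i_1<\dots<i_r\le n$, let
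$$\Theta(\bar\imath)=\prod_{j=1}^r\Big(\mathrm{nf}\big(w(i_{j-1},i_j-1]\big)\,a_{i_j}-\mathrm{nf}\big(w(i_{j-1},i_j]\big)\Big)\in I^r .$$
For $i_r\le m\le n$, the following sum telescopes:
$$\sum_{i_r<j\le m}\Theta(\bar\imath,j)\,w(j,n]=\Theta(\bar\imath)\,w(i_r,n]-\Theta(\bar\imath)\,\mathrm{nf}\big(w(i_r,m]\big)\,w(m,n].\tag{1}$$
Iterating (1) with $m=n$ shows that, modulo $I^{d+1}$, every word is a linear combination of products of at most $d+1$ representatives and $d$ letters.

## 3 Constant depth: The equational approach

### 3.1 The equation

Let $e\in M$ be idempotent, with maximal subgroup $H_e$. A word is *$e$-deep* if it is a product of at least $d+1$ words of value $e$.

**Definition 3.1.** A pair $(z_1uz_2,\,z_1vz_2)$ is *critical* if, for some idempotent $e$, the words $z_1,z_2$ are $e$-deep, $|u|=|v|$, $\beta(u)=e$, and $\beta(v)$ is an element of $H_e$ of order prime to $p$.

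If $f(w)=b_1\cdots b_k$, let $F(w)=\sum_i[i,b_i]$, in the free abelian group on $\mathbb N\times B$. Our equation states that, for all critical pairs $(u_i,v_i)$ and all words $s_i$,
$$F\big(s_0(u_0-v_0)s_1(u_1-v_1)\cdots(u_d-v_d)s_{d+1}\big)=0.\tag{E}$$
The $2^{d+1}$ words involved have the same length, so we may say that (E) holds, or fails, *at length $n$*.

**Example 3.2.** The identity and the morphism erasing $b$ have presentations with $d=1$ and $M$ trivial, and $(a,b)$ is critical. The identity satisfies (E), since each output letter depends on one input letter. For the erasing morphism, $F((a-b)^2)=[2,a]-[1,a]\ne0$.

### 3.2 The Circuit Lemma: The equation is sufficient

**Lemma 3.3** (Circuit Lemma). *One can compute a uniform $\mathsf{AC}^0[p]$ family $(C_n)$ such that $C_n$ computes $f$ on $A^n$ whenever (E) holds at length $n$.*

*Proof.* Let $\mathfrak a$ be the ideal generated by the differences of critical pairs. Then (E) says that $F$ vanishes on $\mathfrak a^{d+1}$. All the ideals in this proof are graded by length.

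*Step 1: Equal values.* Let $\mathfrak b$ be the ideal of the congruence "same length and same $\beta$-value." We claim that $\mathfrak b^{k_1}\subseteq\mathfrak a$ for a constant $k_1$. By Ramsey's theorem, a long enough product of differences $u-v$ spanning $\mathfrak b$ contains $2d+3$ consecutive nonempty segments with the same idempotent value. Expand all the factors except one in the middle segment. Each resulting term is a multiple of the difference of a critical pair.

*Step 2: An easy congruence.* Choose $\Gamma=A^{k_0}$ such that $M_0=\beta(\Gamma)$ satisfies $M_0M_0=M_0$. Let $\sim$ be the least congruence on $M_0$ that identifies each group element of order prime to $p$ with the identity of its group. Group elements of $M_0/{\sim}$ lift to group elements of $M_0$, so their orders are powers of $p$. Thus Fact 2.1 applies to $M_0/{\sim}$.

For $u,v\in\Gamma^*$, let $u\equiv v$ if $u=v$, or if $\beta(u)\sim\beta(v)$ and both words have the same number $n'\ge2d+5$ of $\Gamma$-letters. This is a congruence, and its ideal $I$ lies in $\mathfrak a+\mathfrak b$. Indeed, $\sim$ is generated by steps $m_1em_2\leftrightarrow m_1gm_2$ with $m_1,m_2\in M_0\cup\{1\}$. Every element of $M_0$ is the value of a $\Gamma$-word of every positive length, so each step is realized at length $n'$ by a critical pair in a context. Hence $I^k\subseteq\mathfrak a^{d+1}$ for $k=k_1(d+1)$.

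Since $M_0M_0=M_0$, every element of $M_0$ lies in $M_0eM_0$ for some idempotent $e\in M_0$. We therefore represent the long classes by words $\gamma_1\gamma^{n'-2}\gamma_2$, where $\beta(\gamma)$ is idempotent and the three $\Gamma$-letters depend only on the $\sim$-class.

*Step 3: The circuit.* Write the input as $wt$, with $w\in\Gamma^{n'}$ and $|t|<k_0$. Fix an output position $i$ and a letter $b$, and let $\varphi(u)$ be the coefficient of $[i,b]$ in $F(ut)$. With the notation of (1) over $\Gamma$, put $V(\bar\imath)=\varphi(\Theta(\bar\imath)\,w(i_r,n'])$. We want $V$ on the empty tuple. If (E) holds at the input length, $V$ vanishes on $k$-tuples. For shorter tuples,
$$V(\bar\imath)=\varphi\big(\Theta(\bar\imath)\,\mathrm{nf}(w(i_r,n'])\big)+\sum_{j>i_r}V(\bar\imath,j).$$

By (1), the partial sums over $j$ are at most $2^{r+1}$ in absolute value. A counter with bounded range and an overflow sink is an aperiodic automaton. So the sum is computed from its terms in uniform $\mathsf{AC}^0$.

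The first term evaluates $f$ on boundedly many words. Each is a bounded product of powers of $\Gamma$-letters, followed by $t$, and Fact 2.1 finds these letters. The entries of $\pi(\gamma^j)$ are eventually polynomial in $j$ on residue classes (Fact 3.5 below). By Fact 2.3, the output position of each tuple is then given by arithmetic on polynomially bounded numbers, which is first-order definable with $+$ and $\times$. The recursion has $k$ levels, so the depth is constant. ∎

### 3.3 A toolbox for the counting ring

If $\varepsilon\in R$ is idempotent, then $\varepsilon+\varepsilon J\varepsilon$ is a nilpotent group of class at most $d$.

**Lemma 3.4.** *Let $z$ be $e$-deep, $r=\pi(z)$, and $\varepsilon\in e+J$ idempotent. Then $r=r(\varepsilon r\varepsilon)^{-1}r$. Moreover, $\varepsilon$ can be chosen so that $r\in\varepsilon+\varepsilon J\varepsilon$.*

*Proof.* We show that a product $t$ of $n$ elements of $e+J$ lies in $tsR+J^n$, for every $s\in e+J$. This is clear for $n=1$. For the next product $tr'$, write $tr'=tr's+t(r'-r's)$. Here $r'-r's\in J$, and $t\in tr'sR+J^n$ by induction, which proves the step.

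Thus $r=r\varepsilon u$ for some $u$. Multiplying on the left by $\varepsilon$ gives $\varepsilon u=(\varepsilon r\varepsilon)^{-1}r$, and the formula follows. Finally, $r^2-r$ is nilpotent, so $\mathbb Z[r]$ contains an idempotent $\varepsilon\in e+J$. It commutes with $r$, whence $r=\varepsilon r\varepsilon$. ∎

Fix $c=(d+1)!\,|M|!$. The lemma and the binomial expansion of $(\varepsilon+j)^n$ give the following.

**Fact 3.5.** *For every word $u$, the element $\pi(u^c)$ lies in a group $\varepsilon+\varepsilon J\varepsilon$. The entries of $\pi(u^c)^i$ are polynomials in $i$ of degree at most $d$, and $\pi(u^{cN})\equiv\varepsilon\pmod N$. Every element of $\varepsilon+\varepsilon J\varepsilon$ has order dividing $N^d$ modulo $N$.*

For an $e$-deep word $z$, take $\varepsilon$ as in the last part of Lemma 3.4. Let $G_z$ be the group of elements of $\varepsilon R\varepsilon$ that lie in $H_e$ modulo $J$. It contains $\pi(zuz)$ whenever $\beta(u)\in H_e$.

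Let $\mathcal P_i$ be the set of polynomials in Boolean variables whose monomials of degree $j$ have coefficients in $\varepsilon J^{i+j}\varepsilon$. A map $\{0,1\}^{d+1}\to G_z$ is *filtered* if it lies in $\mathcal P_0$. For example, cut such a word $u$ into $d+1$ pieces, and let each variable choose between a piece and another word with the same $\beta$-value. Then $\pi(zuz)$ becomes a filtered map. The next lemma is a standard property of polynomial maps into nilpotent groups (cf. [Lei02]).

**Lemma 3.6.** *Filtered maps form a group under the pointwise product. Each value of a filtered map lies in the subgroup generated by its other values.*

*Proof.* We have $\mathcal P_i\mathcal P_j\subseteq\mathcal P_{i+j}$, and inverses are given by a finite geometric series. If $\varphi-\varepsilon\in\mathcal P_i$, then
$$\varphi(1,\cdot)\varphi(0,\cdot)^{-1}-\varepsilon=\big(\varphi(1,\cdot)-\varphi(0,\cdot)\big)\varphi(0,\cdot)^{-1}\in\mathcal P_{i+1}.$$
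After $d+1$ such steps we obtain a product equal to $\varepsilon$ in which each value, or its inverse, occurs exactly once. ∎

The bounds in the next two lemmas do not depend on the modulus.

**Lemma 3.7.** *Let $\approx$ be a congruence that identifies words with the same $\pi_Q$-value. If $\approx$ separates a critical pair, then it separates a critical pair $(zuz,zvz)$ of bounded length.*

*Proof.* Let $(z_1uz_2,z_1vz_2)$ be separated, and let $z$ be an $e$-deep word of bounded length. By Lemma 3.4, $\pi(z_1)=s\,\pi(zz_1)$, where $s=\pi(z_1)(\varepsilon\pi(z_1)\varepsilon)^{-1}\pi(z)^{-1}$. Modulo $Q$, the element $s$ is the value of a word, by Fact 3.5. The same holds on the right, so $(zz_1uz_2z,\,zz_1vz_2z)$ is separated.

Take a shortest separated critical pair $(zuz,zvz)$, and suppose $|u|\ge(d+1)|M|^2$. Cut $u$ and $v$ at the same places into $d+1$ pairs of pieces, each of length at least $|M|^2$. Each pair of pieces can be replaced by a shorter equal-length pair with the same two $\beta$-values. This makes $\pi(zuz)^{-1}\pi(zvz)$ a filtered map. By minimality, all its values but one are trivial modulo $\approx$. By Lemma 3.6 so is the last one, a contradiction. ∎

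**Lemma 3.8.** *There is a constant $K$ with the following property. Let $U$ be $A$ or a set of two words, and let $Q$ be a modulus. Every word of $U^*$ has the same $\pi_Q$-value as a product of at most $K$ powers $u^n$, with $u\in U^{\le K}$ and $n\le cQ$.*

We call such a product a *short form* over $U$.

*Proof.* For an idempotent $e\in\beta(U^+)$, take an $e$-deep word $z$ with boundedly many factors from $U$. Let $G$ be the group generated by $\pi(z)$ and the $\pi(zuz)$ with $u\in U^*$ and $\beta(u)=e$. Shortening $u$ piece by piece, as above, Lemma 3.6 shows that the words $u\in U^{\le(d+1)|M|}$ suffice.

Every element of $G$ is a product of boundedly many powers of these generators. This follows by induction on the nilpotency class. The last term of the lower central series is central and generated by the commutators $[g_1,\dots,g_k]$ of generators, and these satisfy $[g_1,\dots,g_k]^n=[g_1^n,g_2,\dots,g_k]$. Modulo $Q$, the exponents can be taken in $[1,cQ]$.

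By Simon's theorem [Sim90], every word of $U^+$ has a factorization tree of bounded height, in which each inner node has either two children, or children that all have the same idempotent value. We proceed by induction on the height. At a node with at most $2d+2$ children, concatenate. Otherwise the node is $w=z_1w'z_2$, where $z_1$ and $z_2$ each consist of $d+1$ children. By Lemma 3.4,
$$\pi(w)=\pi(z_1)\,g\,\pi(z_2),\qquad g=(\varepsilon\pi(z_1)\varepsilon)^{-1}\pi(w)(\varepsilon\pi(z_2)\varepsilon)^{-1}.$$
Since $\varepsilon\pi(u)\varepsilon=\pi(z)^{-1}\pi(zuz)\pi(z)^{-1}$, we have $g\in G$. The induction hypothesis handles $z_1$ and $z_2$. ∎

## 4 Failures of the equation

In this section we suppose that (E) fails at length $\ell$, and we put $\kappa=2+\log_2\ell$. A quantity is *small* if it is at most $\kappa^C$, and *moderate* if it is at most $2^{\kappa^C}$, for a constant $C$. The constant may grow from one step to the next, but there are boundedly many steps. Note that a small number of nonzero moderate integers have a small number of prime factors in total. Hence some small prime other than $p$ divides none of them.

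Our aim is the following statement.

**Proposition 4.1.** *There are a language $L\in\mathrm{FO}[<,\mathrm{MOD}]$, words $s,u,v,t$ of small length with $|u|=|v|$, and a nonconstant map $\chi\colon\mathbb N\to\{0,1\}$ with a small period prime to $p$, such that for every $w\in\{u,v\}^*$ with $j$ factors $v$,*
$$f(swt)\in L\iff\chi(j)=1 .$$
*Moreover, on words of length at most $n$, the language $L$ has Boolean circuits of bounded depth and size $(n+1)^k$ with $k$ small.*

We track a definable set of output positions on which the failure is visible. We thin this set out at most $d$ times, until its size no longer grows with the input.

### 4.1 Frames, markings, and witnesses

**Frames.** Two nonempty words $x,y$ are *twins* if $|x|=|y|$, the elements $\pi(x),\pi(y)$ lie in a common subgroup of $R$, and $\beta(x)^{-1}\beta(y)$ has order prime to $p$. A *padding* of $(x,y)$ is a pair $(sxt,syt)$ with $s,t\in\{x,y\}^*$. Its words are again twins.

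A *frame* is an expression $s_0U_1^*s_1\cdots U_r^*s_r$. The words $s_i$ are its *separators* and the $U_i^*$ are its *zones*. Exactly $d+1$ zones, the *twin zones*, equal $\{x,y\}^*$ for one pair of twins. The other zones are *cyclic*: they have the form $u^*$, with $u\neq1$ and $\pi(u)$ in a subgroup of $R$. The *size* of the frame is the total length of the $s_i$ and of the words in the $U_i$. An *instance* is a word of the frame, given with its factorization into separators and *blocks*, the elements of the $U_i$.

The *state* modulo $N$ at a point of a zone is the product of the preceding blocks of the zone, in the finite group $\pi_N(U_i^+)$. The $\pi_N$-value of a run of blocks is determined by the states at its two ends.

A *tour* for $U_i$ modulo $N$ is a word of $U_i^*$ in which every sequence of $d+2$ blocks occurs at every state. This property does not depend on the starting state. If $N$ and the lengths of the blocks are small, then the group is small, so there is a tour of small length.

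**Views.** Fix an instance, a tuple $\xi$ and a radius $\rho\ge0$. A block is *visible* if it is among the first or last $\rho$ blocks of its zone, or within distance $\rho$ of a block of its zone that contains a coordinate of $\xi$. A *gap* is a maximal run of invisible blocks in a zone. An *island* is the run of blocks between two consecutive gaps of one zone. Each island contains a coordinate. The *$(\rho,N)$-view* of $\xi$ is the instance, with the coordinates marked and each gap replaced by its $\pi_N$-value.

**Markings.** A *marking* selects some positions in each word of $B^*$ and gives them *labels*, which are pairwise distinct nonzero integer vectors. The *label sequence* $(\lambda_i)_{i\in\mathbb Z}$ of a word lists these labels in order, extended by zero vectors on both sides. We use only the markings built by the following two rules.

- A *letter marking* selects the occurrences of one letter, and labels each by its position.
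- Given a marking, an integer $W$, a modulus $N$ and a *pattern* $P$, the *window operation* keeps the $i$-th selected position iff $(\lambda_{i-W},\dots,\lambda_{i+W})\equiv P\pmod N$. This window, without reduction, is the new label.

A tuple of input positions is *marked* if it produces a selected position of the output.

**Definition 4.2.** A marking is *$(\rho,N)$-local* on a frame if the $(\rho,N)$-view of a tuple determines whether it is marked and, if it is, determines a $\mathbb Z$-multilinear map that gives its label from the $\pi$-values of its gaps. It has *rank* at most $\delta$ at radius $\rho$ if every marked tuple has at most $\delta$ islands.

Locality passes to larger radii and to multiples of $N$. Locality and rank bounds are also *inherited* when a zone $U^*$ is replaced by a product of separators from $U^*$ and zones with blocks in $U^+$. Indeed, each new gap consists of blocks that were invisible before. So each old gap is a product of new gaps and known blocks, and each new island contains an old one.

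**Cubes.** A *cube* of *margin* $m$ is a family of instances $w_S$, for $S\subseteq\{0,\dots,d\}$, that agree on the cyclic zones. The $i$-th twin zone of $w_S$ is $x^myx^m$ if $i\in S$, and $x^mxx^m$ otherwise. For a nonzero finite sequence $\sigma$ of vectors, put
$$\nu(\sigma)=\sum_S(-1)^{|S|}\cdot\#\{\text{occurrences of $\sigma$ as a factor of the label sequence of }f(w_S)\}.$$
The cube *detects* the marking if $\nu(\lambda)\ne0$ for some single label $\lambda$.

**Definition 4.3.** A *witness of rank $\delta$* consists of:
- a marking obtained from a letter marking by at most $d-\delta$ window operations, each with small $W$ and $N$;
- a frame of small size on which the marking is $(\rho,N)$-local and has rank at most $\delta$ at radius $\rho$, for some small $\rho$ and $N$;
- a cube of margin at least $\rho$ and of moderate length that detects the marking.

### 4.2 Creating and moving cubes

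Given twins $(x,y)$, a padding $(X,Y)$, a modulus $Q$ and an integer $m\ge0$, let $\mathcal W$ consist of $x$, $y$ and the words
$$c_0\,X^mZ_0X^m\,c_1\cdots X^mZ_dX^m\,c_{d+1},\tag{2}$$
where $Z_i\in\{X,Y\}$ and the $c_i$ are short forms over $\{x,y\}$.

**Lemma 4.4.** *Let $\Psi\colon\mathcal W\to\mathbb Z$ depend only on the $\pi_Q$-value, with $\Psi(x)\ne\Psi(y)$. For some choice of the $c_i$, the alternating sum of $\Psi$ over the $2^{d+1}$ words (2) is nonzero.*

*Proof.* Write $(X^mXX^m,X^mYX^m)=(sxt,syt)$. We compute in the group $\pi_Q(\{x,y\}^+)$, with $g=x^{-1}y$. For $i\in\mathbb Z$, Lemma 3.8 provides short forms with values
$$c_0=xg^i(sx)^{-1},\qquad c_1=\dots=c_d=t^{-1}(sx)^{-1},\qquad c_{d+1}=t^{-1}.$$
The word (2) with $j$ occurrences of $Y$ among the $Z$'s has value $xg^{i+j}$. Up to sign, the alternating sum is thus the $(d+1)$-th difference of $i\mapsto\Psi(xg^i)$. This map is periodic and nonconstant, so it is not a polynomial, and the difference is nonzero for some $i$. ∎

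**Lemma 4.5.** *There is a witness of rank $d$.*

*Proof.* Let $[i,b]$ have a nonzero coefficient in a failure of (E) at length $\ell$, and let $Q=p\ell^d+1$. Let $\omega(w)$ count the occurrences of $b$ in $f(w)$ at positions congruent to $i$ modulo $Q$. Then $\omega(\theta_0\cdots\theta_d)\ne0$, where each $\theta_j$ is the difference of a critical pair in a context.

Let $I$ be the ideal of the congruence defined by $\pi_Q$. The map $\omega$ vanishes on $I^{d+1}$. Indeed, in a product of $d+1$ words, each tuple avoids some factor. Write $\omega=\sum_j\omega_j$, where $\omega_j$ counts only the tuples whose first avoided factor is the $j$-th. By Fact 2.3, $\omega_j$ depends on that factor only through $\pi_Q$.

Now replace as many $\theta_j$ as possible by elements of $I$, keeping the value nonzero. At least one $\theta_j$ remains. Freeing the place of its critical pair gives a map $\Psi(w)=\omega(\alpha w\alpha')$, with $\alpha,\alpha'\in\mathbb Z[A^*]$, that separates this pair. By maximality, $\Psi$ depends only on $\pi_Q(w)$.

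Apply Lemma 3.7 to the congruence "$\Psi$ agrees in every context." After absorbing a context into $\alpha$ and $\alpha'$, we get $\Psi(x)\ne\Psi(y)$ for twins $x,y$ of bounded length. Apply Lemma 4.4 with $(X,Y)=(x,y)$ and $m=0$. By the consequence of (1) and Lemma 3.8, modulo $I^{d+1}$ both $\alpha$ and $\alpha'$ are linear combinations of bounded products of short forms over $A$ and letters. So the alternating sum stays nonzero when $\alpha$ and $\alpha'$ are replaced by two suitable such products.

In these products, write each power $u^n$ as a power of $u^c$ followed by a separator. This gives a cube of moderate length in a frame of bounded size. It detects the letter marking of $b$, since $\omega$ is a sum over labels. By Fact 2.3 this marking is $(0,p+1)$-local, and its rank is at most $d$. ∎

**Lemma 4.6** (Moving Lemma). *Let a marking be $(\rho,N)$-local on a frame with twins $(x,y)$, and be detected by a cube of margin at least $\rho$ and moderate length. Let $(X,Y)$ be a padding of $(x,y)$, with $N$ and $|X|$ small.*

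*Then, for every $m\ge1$, the marking is detected by a cube of margin $m$ whose length is at most $m$ times a moderate number independent of $m$. Its frame is obtained by replacing each twin zone with boundedly many zones, each equal to $\{X,Y\}^*$ or to $v^*$ with $v\in\{x,y\}^{\le K}\cup\{X,Y\}$.*

*Proof.* Let $\nu(\lambda)\ne0$, and let $Q$ be a moderate power of $N$ that exceeds all output lengths on the cube. For $u_0,\dots,u_d\in\mathcal W$, replace the central block of the $i$-th twin zone by $u_i$. Let $\omega(u_0,\dots,u_d)$ count the labels of the output that are congruent to $\lambda$ modulo $Q$. Extending $\omega$ multilinearly, we have $\omega(x-y,\dots,x-y)\ne0$.

Call $u-v$ *null* if $u,v\in\mathcal W$ have the same $\pi_Q$-value. Each tuple avoids some twin zone, and the word $u_i$ of that zone then lies inside a gap. By locality, the argument of Lemma 4.5 shows that $\omega$ vanishes when all its arguments are null.

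Replace as many arguments $x-y$ as possible by null ones, keeping the value nonzero. Freeing one remaining argument gives a map $\Psi$ to which Lemma 4.4 applies. Finally, expand the other $d$ arguments and keep a nonzero term. The resulting cube has the stated form. Its alternating count of the labels congruent to $\lambda$ is nonzero, so it detects the marking. ∎

### 4.3 Full markings: Consecutive tuples are close

A $(0,N)$-local marking is *full* if the following holds at radius $0$. Take a marked tuple, one of its islands, and a block that lies in this island or in one of the two adjacent gaps. Then the coordinates of the island can be moved into that block, the others staying in place, so that the tuple is still marked.

**Lemma 4.7.** *Take a witness of rank $\delta$. For every $m\ge1$, there is a frame on which its marking is $(0,N)$-local, full, of rank at most $\delta$ at radius $0$, and detected by a cube of margin $m$. The size of the frame is small, and the length of the cube is at most $m$ times a moderate number. These bounds do not depend on $m$.*

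*Proof.* For a zone $U^*$, fix $u_0\in U$ and put $\tilde u=u_0^\rho uu_0^\rho$ for $u\in U$. Take a tour $T$ for the words $\tilde u$ modulo $N$, and put $\bar u=T^d\tilde u$.

Apply the Moving Lemma with the padding $(\bar x,\bar y)$. Regard the new twin zones as $\{x,y\}^*$ for the moment; locality and rank are inherited. In each cyclic zone $u^*$, move a remainder into a separator, so that the cube uses a power of $\bar u$. We now replace all blocks $u$ by $\tilde u$, and then by $\bar u$. The cube belongs to the final frame.

With blocks $\tilde u$ and radius $0$, each gap has the form $g=u_0^\rho g'u_0^\rho$, where $g'$ is nonempty and was invisible at radius $\rho$. Since $\pi(g')=\pi(u_0)^{-\rho}\pi(g)\pi(u_0)^{-\rho}$, the marking is $(0,N)$-local. Each new island contains an old one, so the rank is at most $\delta$. Both properties are inherited by the frame with blocks $\bar u$.

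For fullness, the coordinates of an island occupy at most $d$ maximal runs of at most $d$ blocks $\tilde u$. Move the $i$-th run into the $i$-th copy of $T$ in the target block. Choose an occurrence of the same blocks, at the same state, that does not touch the ends of $T$. The $(0,N)$-view for the blocks $\tilde u$ is unchanged, so the tuple is still marked. ∎

**Lemma 4.8.** *If a marking is $(0,N)$-local and full, then a window operation with parameter $W$, and with modulus $N'$ a multiple of $N$, yields a $(dW,N')$-local marking.*

*Proof.* Let $\xi'$ be the marked tuple just after, or just before, a marked tuple $\xi$. We claim that no coordinate of $\xi'$ lies in a block invisible for $\xi$ at radius $d$. Otherwise it lies in an island of $\xi'$ at radius $0$, and neither this island nor its two neighboring blocks contain a coordinate of $\xi$. Move the island into either neighbor. The two marked tuples obtained lie on opposite sides of $\xi'$, and both compare to $\xi$ as $\xi'$ does. One of them lies strictly between $\xi$ and $\xi'$, a contradiction.

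By induction, the $W$ marked tuples on either side of $\xi$ avoid the gaps of $\xi$ at radius $dW$. The $(dW,N')$-view of $\xi$ determines the $(0,N')$-view of every tuple that avoids these gaps. It therefore determines the tuples of the window, the multilinear maps giving their labels, and these labels modulo $N'$. ∎

### 4.4 Smooth and rough windows

Let $D=2d+1$ and $(\Delta_h\lambda)_i=\lambda_{i+h}-\lambda_i$. Given $H\ge1$, a sequence is *smooth* if, for some $1\le h\le H$, its difference $\Delta_h^D$ vanishes wherever it is defined. Otherwise it is *rough*. We first show that a failure is always visible on a rough window.

**Lemma 4.9.** *If a cube detects a marking, then $\nu(\sigma)\neq0$ for some rough $\sigma$ of length $2DH+1$.*

*Proof.* A smooth sequence of length at least $2DH$ has a unique smooth bi-infinite extension. Existence follows from the recurrence. For uniqueness, the difference of two extensions is annihilated by some $\Delta_h^D\Delta_{h'}^D$, of order at most $2DH$, and it vanishes at $2DH$ consecutive places.

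Suppose the lemma is false. The value of $\nu$ on a sequence is the sum of its values on the one-step extensions to the right, and likewise to the left. So some nonzero $\tau$ of length $2DH$ has $\nu(\tau)\ne0$. Only smooth extensions of $\tau$ contribute, hence $\tau$ is smooth and $\nu(\tau)=\nu(\tau^+)$ for its unique smooth extension $\tau^+$ to the right. By the symmetric argument, dropping the first entry of $\tau^+$ leaves $\nu$ unchanged.

So $\nu$ is constant and nonzero on the factors of length $2DH$ of the bi-infinite extension of $\tau$. Only finitely many sequences of that length occur on the cube, so two of these factors coincide, and the extension is periodic. It is polynomial on each class modulo some $h\le H$, so it has period $h$. Then $\tau$ repeats a nonzero entry, which is impossible in a label sequence. ∎

Next we describe the labels near a tuple that has as many islands as possible. Let a marking be $(0,N)$-local, full, and of rank at most $\delta$ at radius $0$, with $\delta\ge1$. Fix an instance and a marked tuple $\xi$ with $\delta$ islands, each bordered by two gaps of at least $r+4d$ blocks.

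The *leader* of an island is its coordinate of least index. Let $\xi_j$ be the last leader, and $b_0$ its block. For a block $b$ within distance $r$ of $b_0$, let $\Lambda_b$ list the labels of the marked tuples that start with $\xi_1,\dots,\xi_{j-1}$ and have their $j$-th coordinate in $b$. These lists, concatenated in the direction of the $j$-th loop, form a factor of the label sequence.

**Lemma 4.10** (Loop Lemma). *There is an integer $q_0$, polynomial in the size of the frame, such that the following hold with $H=cNKq_0$.*

1. *Each list $\Lambda_b$ has between $1$ and $q_0$ entries.*
2. *For a multiple $N'$ of $N$, the list $\Lambda_b$ modulo $N'$ depends only on the state modulo $N'$ at $b$ and on the blocks within distance $d$ of $b$.*
3. *Take a run of blocks with a period of at most $K$ blocks. The concatenation of the lists $\Lambda_b$ along it, omitting its first and last $d$ blocks, is smooth.*

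*Proof.* Consider a tuple counted in $\Lambda_b$. It keeps the other $\delta-1$ leaders of $\xi$. These leaders and its $j$-th coordinate are far from each other and from the ends of their zones, so they lie in $\delta$ different islands. By the rank bound there is no other island.

Hence each coordinate is of one of two kinds. It may lie within $d$ blocks of $b$. Otherwise it lies in a set of positions independent of $b$: the separators, and the blocks within distance $d$ of a zone end or of $\xi_1,\dots,\xi_{j-1}$. Nonempty gaps separate the two kinds. This bounds $|\Lambda_b|$ by a polynomial $q_0$, and fullness shows that $\Lambda_b$ is nonempty.

The data in point 2 determine the order and the $(0,N')$-views of all tuples of this shape. Locality then gives point 2.

For point 3, let the period be $k\le K$ blocks. Translate the coordinates of the first kind by $i\cdot cNk$ blocks. This preserves the order and, by Fact 3.5, the $(0,N)$-views. Only two gaps change, and their $\pi$-values are polynomials in $i$ of degree at most $d$. The labels are therefore polynomials in $i$ of degree at most $2d$. So $\Delta_h^D$ vanishes, where $h\le H$ is the number of labels in $cNk$ consecutive blocks. (With fewer blocks than that, smoothness is vacuous.) ∎

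### 4.5 The Descent Lemma: Rough windows have smaller rank

Rough windows do not occur along periodic runs, but they can occur inside twin zones. We exclude the window we select by making the irregularities of these zones either much denser or much sparser than its own.

**Lemma 4.11** (Descent Lemma). *If there is a witness of rank $\delta\ge1$, then there is a witness of rank $\delta-1$.*

*Proof.* *Step 1: Parameters.* Apply Lemma 4.7 with a margin $m$ to be fixed shortly. Call the resulting frame $\mathcal F$ and its twins $(x,y)$. Take $q_0$ and $H$ from the Loop Lemma. They are small, and can be chosen independently of $m$.

Lemma 4.9 gives a rough $\sigma$ with $\nu(\sigma)\ne0$. For each $h\le H$, pick a nonzero integer entry of $\Delta_h^D\sigma$. Let $N'$ be $N$ times the least prime other than $p$ that divides none of these entries. Then $\sigma$ is still rough modulo $N'$.

Put $r_0=DH+d$, $\tilde x=x^{r_0}xx^{r_0}$ and $\tilde y=x^{r_0}yx^{r_0}$. Let $T$ be a shortest tour for $\{\tilde x,\tilde y\}$ modulo $N'$. The *dense padding* is $(T\tilde x,T\tilde y)$. Let $k$ be the number of blocks of $\mathcal F$ in $T\tilde x$, and put
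$$W_1=(2k+2)q_0,\qquad k'=W_1+2d+DH,\qquad W=(k'+2)q_0,\qquad\rho'=10dW.$$
The *sparse padding* is $(x^{k'}x,\,x^{k'}y)$.

The numbers $N'$ and $\rho'$ are at most $(\kappa\log_2 2m)^{C}$, for a constant $C$ independent of $m$. We fix $m$ to be a power of $\kappa$, with constant exponent, that exceeds this bound. All the parameters are now small, and $m\ge\rho'$.

*Step 2: The new witness.* Summing over extensions, we extend $\sigma$ to a sequence $\sigma^*$ of length $2W+1$, centered at a nonzero entry, with $\nu(\sigma^*)\ne0$. Apply the window operation with the pattern $P=\sigma^*\bmod N'$, which is rough. The cube detects the new marking, through the label $\sigma^*$. By Lemma 4.8, this marking is $(\rho',N')$-local.

Say that $P$ is *calm* if, for some $h\le H$, the difference $\Delta_h^DP$ vanishes at $W_1$ consecutive indices. Let $(X,Y)$ be the dense padding if $P$ is calm, and the sparse padding otherwise. Apply the Moving Lemma with $(X,Y)$ and margin $\rho'$, and call the resulting frame $\mathcal F'$. Locality is inherited, so it remains to bound the rank.

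*Step 3: The rank drops.* Suppose that, in an instance of $\mathcal F'$, a tuple $\xi$ marked by the new marking has at least $\delta$ islands at radius $\rho'$. Read the same word as an instance of $\mathcal F$, at radius $0$. Each of those islands contains an island for $\mathcal F$, and there are at most $\delta$ of the latter. So each contains exactly one, which is bordered on both sides by at least $\rho'$ coordinate-free blocks of a single zone of $\mathcal F'$.

The Loop Lemma thus applies to the old marking, with $r=W+r_0$. By point 1, the window of $\xi$ comes from blocks within distance $W$ of $b_0$. This window is congruent to $P$. We consider the zone of $\mathcal F'$ that contains $b_0$.

- *The zone is cyclic, with a period of at most $K$ blocks of $\mathcal F$.* By point 3 the window is smooth, whereas $P$ is rough.

- *The zone is over $\{X,Y\}$, and $P$ is not calm.* The window contains the whole lists of at least $2k'+2$ consecutive blocks, and these include a run $x^{k'}$. By point 3, it contains a smooth factor of length at least $k'-2d=W_1+DH$. So $P$ is calm, a contradiction.

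- *The zone is over $\{X,Y\}$, and $P$ is calm, with step $h$.* The values of $\Delta_h^D$ at the entries of $\Lambda_b$ involve only the lists of blocks within distance $DH$ of $b$. By point 2, modulo $N'$ they depend only on the state at $b$ and on the blocks within distance $r_0$ of $b$. The zone is a product of words $\tilde x$ and $\tilde y$. These values therefore depend only on which of the two words contains $b$, on the state where that word starts, and on the place of $b$ in it. The $W_1$ consecutive zeros cover the lists of at least $2k$ consecutive blocks, hence a whole copy of $T$. This copy exhibits every such combination that occurs in the zone. So $\Delta_h^DP$ vanishes everywhere, whereas $P$ is rough.

These cases cover all zones of $\mathcal F'$, so the rank is at most $\delta-1$. ∎

### 4.6 Witnesses of rank zero

*Proof of Proposition 4.1.* Lemmas 4.5 and 4.11 give a witness of rank $0$. Apply Lemma 4.7 with margin $d+1$. Marked tuples have no island, so their coordinates lie in the separators or in the first or last $d$ blocks of the zones. The output on each instance therefore has a small number of labels.

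The cube detects the marking. So it has two words, differing in a single twin zone, such that some $\lambda$ is a label for the first and not for the second. Choose a small modulus $N'$, a multiple of $N$, such that $\lambda$ is congruent to no label for the second. Let $L$ be the set of words of $B^*$ that have a label congruent to $\lambda$ modulo $N'$.

The window operation preserves first-order definability of the selected positions and of the positions listed in their labels. So $L$ is in $\mathrm{FO}[<,\mathrm{MOD}]$. For the circuits, use one gate for each possible label at each stage. A window is present iff it matches the pattern, its nonzero entries are present, and no other label lies between them (or beyond them, on a side where it has zero entries). Labels have small dimension, which gives the stated size and depth.

Consider replacing, in one zone, a nonempty run that avoids the first and last $d$ blocks by another nonempty run with the same $\pi_{N'}$-value. By locality, this does not affect whether the output is in $L$. We may thus reduce all exponents in the cyclic zones to at most $2d+cN'$. This gives words $s',t$ of small length such that, for $w\in\{x,y\}^+$, the truth of $f(s'wt)\in L$ depends only on $\pi_{N'}(w)$, and differs for $w=x$ and $w=y$.

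Put $s=s'x$, $u=x^{cN'}$ and $v=x^{cN'-1}y$. In the group $\pi_{N'}(\{x,y\}^+)$, the word $u$ is the identity and $v$ is $x^{-1}y$. By Fact 3.5 and the definition of twins, the order of the latter is small and prime to $p$. This defines $\chi$, and $\chi(0)\ne\chi(1)$. ∎

## 5 Characterizing and deciding membership

Suppose that (E) fails at length $\ell$, and take the data of Proposition 4.1. Let $q\ge2$ be the least period of $\chi$, and let $r$ be a prime factor of $q$. Then $r\neq p$.

Encode $k$ bits of weight $j$ as a word $w\in\{u,v\}^k$. The $q$ tests
$$f(swv^it)\in L,\qquad 0\le i<q,\tag{3}$$
give $\chi(j),\dots,\chi(j+q-1)$. These values determine $j$ modulo $q$, hence modulo $r$. We apply Fact 2.2 to this reduction with $p'=p$ if $p$ is prime, and with $p'\in\{2,3\}\setminus\{r\}$ if $p=1$.

*Proof of Theorems 1.1 and 1.2.* The implications $1\Rightarrow2$ and $3\Rightarrow4$ are immediate. The implication $2\Rightarrow3$ follows by composing circuits, since polyregular functions preserve regularity under inverse image [Boj18].

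If (E) holds, the Circuit Lemma gives point 1. If (E) fails, then (3) reduces counting modulo $r$ to $f^{-1}(L)$, so point 4 fails by Fact 2.2. All four points are thus equivalent to (E). Since $L$ is in $\mathsf{AC}^0$, the reduction (3) also proves Theorem 1.2. ∎

*Proof of Theorem 1.3.* At any given length, (E) is a finite check. It is therefore enough to bound the least length $\ell$ at which it fails.

The words used in (3) have length at most $n=|st|+(k+q)|u|$. Suppose $n<\ell$. By minimality of $\ell$, the circuits of the Circuit Lemma are correct on all these words. Compose them with the circuits for $L$. This counts $k$ bits modulo $r$ with a circuit of bounded depth $h$, and the logarithm of its size is at most $\kappa^C\log_2k$, for a constant $C$ and all $k\ge2$. Fact 2.2 gives
$$\eta\sqrt k\le(\kappa^C\log_2k)^h .$$

This inequality is false for $k=\lceil\kappa^{C'}\rceil$, where $C'$ is a suitable constant. For that $k$ we must therefore have $\ell\le n$, and $n$ is small. Hence
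$$\ell\le(2+\log_2\ell)^{C''}$$
for a computable constant $C''$. This is a computable bound on $\ell$. ∎

## 6 Discussion

For polyregular functions, membership in $\mathsf{AC}^0$ or $\mathsf{AC}^0[p]$ is governed by the regular languages of the class, does not depend on uniformity, and is decidable. We see two natural continuations.

The first is complexity. Our algorithm is an exhaustive search, and we did not optimize the bound on $\ell$. We do not know the exact complexity of the problem, even for two-way transducers.

The second concerns larger circuit classes, where continuity alone is unlikely to suffice. The regular languages of $\mathsf{ACC}^0$ are either those with a solvable syntactic monoid or all regular languages (see [Str94]). In both cases erasing a letter is continuous, although it computes majority. Theorem 1.1 therefore fails for $\mathsf{ACC}^0$ unless $\mathsf{ACC}^0=\mathsf{TC}^0$. A variant of (E) with a different notion of critical pair is a more plausible criterion for that class.
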